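# A Law of Mass Action for Adaptive Elastic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covalent liquids show their smallest jump of specific heat near the rigidity threshold. Yan and Wyart [Phys. Rev. E 92, 022310 (2015)] explained this in a lattice model of mobile polydisperse springs, using two approximations: the disorder is annealed, and redundant constraints form an ideal gas. They noted that the second must fail near the threshold. Here we treat the model with quenched disorder and without either approximation. We prove that near the threshold, at low temperature and for sufficiently weak non-covalent springs, the densities of redundant constraints and floppy modes obey a law of mass action: their product is $K\sqrt T$, where $K>0$ is a ratio of network counts. This gives the asymptotically exact specific heat across the transition. At the threshold it vanishes as $T^{1/4}$, not as the predicted $T^{1/2}$. For every coordination and strength of the weak springs we also determine the entropy up to a bounded error. This proves, as averages over $\ln T$, the two plateaus behind the non-monotonic specific heat.

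## I. Introduction

The specific heat of a covalent glass former depends non-monotonically on its mean valence, with a minimum where Maxwell counting makes the network rigid [1]. Yan, Düring and Wyart [2] traced this minimum to the small number of directions in phase space that cost energy. Their argument, reviewed recently in [3], used a network of fixed topology.

In a liquid the topology fluctuates. Yan and Wyart therefore let the springs move on a lattice [4,5]. At coordination $z=4+\delta z$, and without weak interactions, they obtained

$$
c=\frac{r_0+\frac32 n_{\rm ex}}{2(1+T)^2},\qquad n_{\rm ex}=n_0(z)\left(1+\frac1T\right)^{-1/2}. \tag{1}
$$

Here $r_0=\max(\delta z,0)/z$, $n_{\rm ex}$ is the number of redundant constraints per spring in excess of Maxwell counting, and $n_0\le1$. With weak springs of relative strength $\alpha$, they found $c\to1/2$ for $T\ll\alpha$.

These results rest on an annealed average, which a later extension [6] retains, and on an ideal-gas entropy, which shows deviations for $|\delta z|\lesssim0.1$ [5]. Simpler models that assign a fixed energy to each redundant bond have been solved on random graphs [7] and hierarchical lattices [8]. On the triangular lattice, stress-free networks have been simulated [9,10]. We know of no controlled solution of the model of [5], or of these simpler models on the triangular lattice, near the threshold.

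We give one here at low temperature. The defects do remain ideal at the threshold, but there are two species. Moving a spring can create a redundant constraint and a floppy mode together, as heat creates an electron and a hole in a semiconductor, and the familiar law of mass action results. The difficulty is that rigidity is nonlocal, so the independence of the defects must be proved. We do so using recent inequalities for matroids [11–13].

Section II defines the model, Section III states the results, and Section IV proves them. Geometric details are in the Appendix.

## II. Model

We use the model of [5]. The $N=\ell^2$ nodes $(i,j)$ form a periodic triangular lattice of unit spacing, with $\ell$ even. Nodes are displaced by at most $0.2$ in a pattern of period two, so all triangles of first or second neighbors are nondegenerate. First neighbors differ by $\pm(1,0),\pm(0,1),\pm(1,-1)$. Second neighbors differ by $\pm(1,1),\pm(2,-1),\pm(1,-2)$ and are joined by fixed weak springs.

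A configuration $\Gamma$ places $n=zN/2$ labeled strong springs on a set $\sigma$ of the $3N$ first-neighbor edges, with $1\le z<6$. The mismatches $\epsilon_1,\dots,\epsilon_n$ of the springs are drawn once from the standard Gaussian law $\gamma$. Let $x\in\mathbb R^\sigma$ list them by position. The harmonic energy is

$$
H_\alpha(\sigma,x)=\frac12\min_u\Big\{|x-Su|^2+\frac\alpha3|S_{\rm w}u|^2\Big\}=\frac12\,x\cdot G_\alpha x,\qquad 0\le\alpha\le1. \tag{2}
$$

The matrices $S$ and $S_{\rm w}$ map node displacements $u$ to elongations of the strong and weak springs. Their rows have squared norm 2, and $\|S\|^2,\|S_{\rm w}\|^2\le12$. We have $0\preceq G_0\preceq G_\alpha\preceq I$, where $G_0$ projects on the self-stresses $\ker S^t$.

With $\beta=1/T$, the quenched partition function is
$$Z(\epsilon)=\frac1{n!}\sum_\Gamma e^{-\beta H_\alpha}.$$
Brackets denote its Gibbs average, $E=\langle H_\alpha\rangle$, and $c=n^{-1}dE/dT$.

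The rank of an edge set is the rank of its matrix $S$. The full lattice has rank $r=2N-2$. The numbers of redundant constraints and floppy modes are
$$R=|\sigma|-\operatorname{rk}\sigma,\qquad F=r-\operatorname{rk}\sigma .$$
With $\delta=\delta z/2$, we have $R-F=\delta N+O(1)$. A set with $R=F=0$ is called isostatic; these sets are the bases of a matroid.

Let $D\subset\sigma$ contain the edges whose removal leaves the rank unchanged. Every self-stress is supported on $D$. Let $D'$ contain the vacant edges whose addition raises the rank. Then $R\le|D|$ and $F\le|D'|$.

Constants $C$ depend only on the lattice. The symbol $o(\cdot)$ refers to $N\to\infty$ at fixed $z,T,\alpha$. "With high probability" (w.h.p.) refers to the mismatches in this limit.

## III. Results

### A. Number of redundant constraints

Let $\mathcal B$, $\mathcal B_+$ and $\mathcal B_-$ count the edge sets with $(R,F)=(0,0)$, $(1,0)$ and $(0,1)$.

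**Theorem 1.** *The limits $a=\lim\mathcal B_+/(N\mathcal B)$ and $b=\lim\mathcal B_-/(N\mathcal B)$ exist and are positive. Put $K=ab$, and let $\rho,\varphi>0$ solve*

$$
\rho\varphi=K\sqrt T,\quad \rho-\varphi=\delta,\qquad\text{so that}\qquad \rho=\frac\delta2+\sqrt{\frac{\delta^2}4+K\sqrt T}. \tag{3}
$$

*There are $\eta_0>0$ and $\alpha_0(T)>0$, independent of $N$, with the following property. If $\eta\equiv|\delta|+T^{1/4}\le\eta_0$ and $0\le\alpha\le\alpha_0(T)$, then w.h.p.*

$$
\frac{\langle R\rangle}N=\rho\,[1+O(\eta^{1/6})],\qquad \frac EN=\frac T2\,\rho\,[1+O(\eta^{1/6})]. \tag{4}
$$

*If also $\delta\le T^{1/5}$, then $\langle F\rangle/N=\varphi\,[1+O(\eta^{1/6})]$.*

The constants $a$ and $b$ are rigidity analogues of the ratios of unicycles and two-component forests to spanning trees [14]. One half of the law holds without any smallness assumption.

**Theorem 2.** *For $\alpha=0$ and all $z$ and $T$, w.h.p. $\langle R\rangle\langle F\rangle/N^2\le\frac{3z}2\sqrt T+o(1)$.*

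### B. Specific heat

By Eq. (4), the specific heat averaged over $[T,2T]$ agrees, to relative accuracy $O(\eta^{1/6})$, with the average of

$$
c=\frac1z\left[\rho+\frac{\rho\varphi}{2(\rho+\varphi)}\right]. \tag{5}
$$

This is a scaling form in the variable $\delta z/T^{1/4}$. Its limits are

$$
c\simeq\begin{cases}
\dfrac{3K\sqrt T}{4|\delta z|}, & -\delta z\gg T^{1/4},\\[6pt]
\dfrac5{16}\sqrt K\,T^{1/4}, & \delta z=0,\\[6pt]
\dfrac{\delta z}{2z}, & \delta z\gg T^{1/4}.
\end{cases} \tag{6}
$$

The last line proves the frozen-network value for the adaptive model. The first two correct Eq. (1): the coefficient of $\sqrt T$ diverges on approaching the threshold, and at the threshold the exponent is halved.

These are statements about $N\to\infty$. At fixed $N$ the annealed mean of $R$ is a rational function of $(1+\beta)^{-1/2}$, so a small sample need not show the quarter power.

Our last result covers all parameters.

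**Theorem 3.** *Let*
$$\psi(T)=\frac{r_0}2\ln\Big(1+\frac1T\Big)+\frac{1-r_0}2\ln\Big(1+\frac\alpha T\Big).$$
*For all $1\le z<6$, $0\le\alpha\le1$ and $0<T_1<T_2$, w.h.p.*

$$
\left|\int_{T_1}^{T_2}c\,\frac{dT}T-\psi(T_1)+\psi(T_2)\right|\le C. \tag{7}
$$

Thus the average of $c$ over $\ln T$ in a window of ratio $A$ is $r_0/2+O(1/\ln A)$ if the window lies in $[\alpha,1]$. It is $1/2+O(1/\ln A)$ if the window lies below $\alpha$. At $\delta z=0$, the average over $[\alpha,1]$ is $O(1/\ln(1/\alpha))$.

To connect with the glass transition, take as input the estimates of [2,5]: $T_g\propto\alpha$ for $\delta z<0$, and $\alpha\ll T_g\lesssim1$ otherwise. Average $c$ over $[T_g/A,T_g]$, and let $\alpha\to0$ and then $A\to\infty$. The result is $1/2$ on the floppy side, $0$ at the threshold, and $\delta z/2z$ on the rigid side. This is the non-monotonic limiting curve of [5].

Annealing is not harmless in general. The theory of [5] replaces $|S_{\rm w}u|^2/3$ by $|u|^2$. After this replacement $G_\alpha\succeq\alpha/(12+\alpha)$, so *every* configuration has energy at least $\alpha|\epsilon|^2/26$. The annealed energy $nT/2$ is then wrong for $T\ll\alpha$. Our proof of the plateau at $1/2$ uses soft modes of the actual weak network, which that replacement removes.

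## IV. Theory

We use two published facts, valid for any matroid of rank $r$.

* **(L)** For $0<q\le1$, the sequence $W_m=\sum_{|\sigma|=m}q^{R(\sigma)}$ is log-concave in $m$ [11].
* **(G)** Suppose a function $f$ on the bases changes by at most $h$ when one element is exchanged. Under the uniform law on bases, $\Pr(|f-\mathbb Ef|\ge t)\le2e^{-t^2/(2rh^2)}$ ([13], Corollary 2, with [11,12]).

### A. Thermodynamics

Averaging over the mismatches gives $\overline Z=\sum_{|\sigma|=n}\det(I+\beta G_\alpha)^{-1/2}$. By Markov's inequality, $Z\le N\overline Z$ w.h.p. The same bound holds for the sum restricted to any given set of pairs $(\sigma,x)$.

A lower bound must respect the fact that the histogram of the mismatches cannot change. We obtain one by a change of measure, in the spirit of planting [15]. Below, ${\rm KL}$ denotes relative entropy.

**Lemma 1.** *For each $\sigma$ in a family of $n$-edge sets, let $P_\sigma$ be the law of a vector $X\in\mathbb R^\sigma$. Suppose that, uniformly in $\sigma$:*

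1. *the average of the $n$ marginals of $P_\sigma$ is $\gamma$;*
2. *$n^{-1}\sum_ef(X_e)$ has variance $o(1)$ for each bounded Lipschitz $f$;*
3. *${\rm KL}(P_\sigma\|\gamma^{\otimes n})+\beta\,\mathbb E H_\alpha(\sigma,X)\le U_\sigma$, where $U_\sigma/N$ stays bounded as $N\to\infty$.*

*Then w.h.p. $Z\ge e^{-o(N)}\sum_\sigma e^{-U_\sigma}$.*

*Proof.* By conditions 1 and 2, the histogram of $X$ converges weakly to $\gamma$ in probability. Condition 1 controls the tails of its second moment, so it also converges in quadratic Wasserstein distance. Hence there is a shrinking Wasserstein ball around $\gamma$ whose preimage $\mathcal T\subset\mathbb R^n$ has probability $1-o(1)$ under $\gamma^{\otimes n}$ and under every $P_\sigma$.

Any $x,x'\in\mathcal T$ can be reordered so that $|x-x'|=o(\sqrt N)$. Since $\|G_\alpha\|\le1$ and $Z$ is symmetric, $Z(x)=e^{o(N)}Z(x')$. For $\epsilon\in\mathcal T$ we therefore have
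$$Z(\epsilon)\ge e^{-o(N)}\sum_\sigma\int_{\mathcal T}e^{-\beta H_\alpha(\sigma,x)}\,d\gamma^{\otimes n}(x).$$
Apply Jensen's inequality with $P_\sigma$ conditioned on $\mathcal T$. By the chain rule for KL and $H_\alpha\ge0$, the logarithm of each integral is at least $-U_\sigma/P_\sigma(\mathcal T)+\ln\gamma^{\otimes n}(\mathcal T)=-U_\sigma-o(N)$. ∎

### B. No weak interactions

Set $\alpha=0$. We begin with Theorem 2, whose proof shows where the factor $\sqrt T$ comes from.

**Moving one spring.** Given $\Gamma$, move the spring $p$ from an edge $e\in D$ to an edge $f\in D'$. Call the result $\Gamma'$, with occupied set $\sigma'$. No self-stress of $\sigma+f=\sigma'+e$ involves $f$, so $H_0(\Gamma')$ is the energy of $\Gamma$ with $e$ deleted. That energy is also the minimum of $H_0(\sigma,x)$ over $x_e$. Hence
$$H_0(\Gamma)=H_0(\Gamma')+\tfrac12g\,(\epsilon_p-x_*)^2,\qquad g=(G_0)_{ee}\le1 .$$
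Both $g$ and $x_*$ can be computed from the self-stresses of $\sigma'+e$, so they depend only on $(\Gamma',e)$.

The triple $(\Gamma',e,p)$ determines $(\Gamma,e,f)$. Since $\sum_{e\in D}(G_0)_{ee}=R$ and $|D'|\ge F$,
$$\langle RF\rangle\le\Big\langle\sum_e\sum_p g\,e^{-\beta g(\epsilon_p-x_*)^2/2}\Big\rangle\le3Nn\,(\sqrt T+2\Delta).$$
Here $\Delta=o(1)$ is the Kolmogorov distance between the histogram of $\epsilon$ and $\gamma$. The last step uses that the exponential is a unimodal function of $\epsilon_p$, bounded by 1, with $\gamma$-integral at most $\sqrt{T/g}$. As $R-F$ is fixed, $\langle R\rangle\langle F\rangle\le\langle RF\rangle$. This proves Theorem 2. ∎

**Two ideal gases.** Consider the following law on edge sets of all sizes:
$$\mu(\sigma)=\Xi^{-1}\,y^{R(\sigma)}\,y'^{F(\sigma)}.$$
Write $\mu(f)$ for averages, and $\mu_0$ for the uniform law on isostatic sets. Put $a_N=\mathcal B_+/(N\mathcal B)$ and $b_N=\mathcal B_-/(N\mathcal B)$. Appendix B shows that both lie in $[1/C,C]$.

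**Lemma 2.** *For small $\eta$ and $N\ge N_0(\eta)$, uniformly in $0<y,y'\le\eta$,*
$$\mu(R)=Ny\,[a_N+O(\eta^{1/6})],\qquad\mu(F)=Ny'\,[b_N+O(\eta^{1/6})].$$
*Moreover, $a_N$ and $b_N$ converge.*

*Proof.* If $e\in D$, then $\mu(\sigma)=y\,\mu(\sigma-e)$. If $e\in D'$, then $\mu(\sigma)=y'\mu(\sigma+e)$. Hence, for each edge,
$$\mu(e\in D)\le y,\qquad\mu(e\in D')\le y'. \tag{8}$$

*Step 1: localization.* Appendix A splits the edges into blocks $\Lambda_k$ of linear size about $L$ and a grid $\partial$ with $|\partial|\le CN/L$. Put $R_k=R(\sigma\cap\Lambda_k)$ and $F_k=F(\sigma\cup\Lambda_k^c)$. Both depend only on $\sigma\cap\Lambda_k$, and
$$R(\sigma\setminus\partial)=\sum_kR_k,\qquad F(\sigma\cup\partial)=\sum_kF_k. \tag{9}$$
Deleting edges outside $D$ does not change $R$, and adding edges outside $D'$ does not change $F$. Each other deletion or addition lowers the corresponding count by at most one. Thus
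$$0\le R-\sum_kR_k\le|D\cap\partial|,\qquad0\le F-\sum_kF_k\le|D'\cap\partial|. \tag{10}$$
By Eq. (8), these errors have means $O(yN/L)$ and $O(y'N/L)$. They carry the same small factor as the quantities we seek.

*Step 2: extracting the fugacity.* Let $D_k=D(\sigma\cap\Lambda_k)\subset D$, and write $R_k=\sum_{e\in D_k}R_k/|D_k|$. Removing $e$ in each term gives $\mu(R_k)=y\,\mu(A_k)$, where
$$A_k(\sigma)=\sum_{e\in\Lambda_k\setminus\sigma}\mathbf 1\{e\in D_k(\sigma+e)\}\,\frac{R_k(\sigma+e)}{|D_k(\sigma+e)|}.$$
This function depends only on $\sigma\cap\Lambda_k$ and lies in $[0,|\Lambda_k|]$.

Dually, let $D_k'=D'(\sigma\cup\Lambda_k^c)\subset D'$ and write $F_k=\sum_{e\in D'_k}F_k/|D_k'|$. Adding $e$ in each term gives $\mu(F_k)=y'\mu(A'_k)$, where $A_k'$ has the same two properties. With $A=\sum_kA_k$ and $A'=\sum_kA_k'$,
$$\mu(R)/y=\mu(A)+O(N/L),\qquad\mu(F)/y'=\mu(A')+O(N/L).$$
Letting $y,y'\to0$ at fixed $N$ gives $Na_N=\mu_0(A)+O(N/L)$ and $Nb_N=\mu_0(A')+O(N/L)$.

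*Step 3: dilute defects barely change local averages.* Assign to each $\sigma$ an isostatic set $B(\sigma)$, obtained by removing $R$ edges and adding $F$ edges. Since $\Xi\ge\mathcal B$, every isostatic $B$ satisfies
$$\mu(B(\sigma)=B)\le(1+y)^{3N}(1+y')^{3N}/\mathcal B\le e^{6\eta N}\mu_0(B).$$
Changing one edge changes $A$ by at most $h=12L^2$. By (G),
$$\mu\big(|A(B(\sigma))-\mu_0(A)|\ge t\big)\le2\exp\Big(6\eta N-\frac{t^2}{16Nh^2}\Big).$$
Also $|A(\sigma)-A(B(\sigma))|\le h(R+F)$, whose mean is at most $6h\eta N$ by Eq. (8). Integrating the tail bound gives
$$|\mu(A)-\mu_0(A)|\le CL^2(N\sqrt\eta+\sqrt N).$$
The same holds for $A'$. Choosing $L\approx\eta^{-1/6}$ proves both estimates.

*Step 4: convergence.* Fix $y,y'$ and an even $L$. By Eq. (10) and $F=R-|\sigma|+r$, the sum $\Xi$ factorizes over blocks up to a factor $e^{O(|\partial|)}$, with a constant depending on $y,y'$. All blocks outside the last row and column can be taken identical. Since $L$ is arbitrary, $N^{-1}\ln\Xi$ converges.

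Integrating the first estimate over $y$ gives
$$N^{-1}\ln\frac{\Xi(\eta,\eta)}{\Xi(\eta/2,\eta)}=\frac\eta2\,[a_N+O(\eta^{1/6})].$$
So $\limsup a_N-\liminf a_N=O(\eta^{1/6})$ for every small $\eta$, and $a_N$ converges. The same argument applies to $b_N$. ∎

Now let $\eta=|\delta|+T^{1/4}$ and $\theta=C_1\eta^{1/6}$. We choose constants in this order: $C_0$ large in terms of $a$ and $b$, then $C_1$ large, then $\eta_0$ small, so that in particular $\theta\le1/2$.

Suppose $y,y'\le C_0\eta$. Integrating Lemma 2 in $\ln y$ gives $\ln\mu(e^{sR})=aNy(e^s-1)[1+O(\eta^{1/6})]$ for $|s|\le1/2$. Chernoff's bound with $s=\pm\theta/2$, and its analogue for $F$, yield
$$
\mu(|R-aNy|>\theta aNy)\le2e^{-\theta^2yN/C},\qquad
\mu(|F-bNy'|>\theta bNy')\le2e^{-\theta^2y'N/C}. \tag{11}
$$

**Fixing the number of springs.** Put $q=(1+\beta)^{-1/2}\le\eta^2$. Then $\overline Z=W_n$, and the annealed law of the topology is $\nu(\sigma)=q^{R}/W_n$. Choose
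$$\lambda=W_{n-1}/W_n,\qquad y=\lambda q,\qquad y'=1/\lambda .$$
Then $\mu(\sigma)\propto q^R\lambda^{|\sigma|}$, so $\nu$ is $\mu$ conditioned on $|\sigma|=n$. By (L), $n$ is a most probable size. Therefore
$$\mu(|\sigma|=n)\ge\frac1{3N+1},\qquad\nu\le(3N+1)\,\mu. \tag{12}$$

We claim that $y,y'\le C_0\eta$. At the fugacities $(C_0\eta,\,q/C_0\eta)$, Eq. (11) gives
$$R-F\ge(aC_0/2-2b/C_0)\,\eta N\ge2\eta N>n-r$$
except with exponentially small probability. The law of $|\sigma|$ increases stochastically with $\lambda$, so $y>C_0\eta$ would contradict Eq. (12). The argument for $y'$ is symmetric. Since $yy'=q$, we also have $y,y'\ge q/(C_0\eta)$.

By Eqs. (11) and (12), some $\sigma$ of size $n$ has both $R=aNy[1+O(\theta)]$ and $F=bNy'[1+O(\theta)]$. For this set, $RF/N^2=K\sqrt T\,[1+O(\theta)]$ and $(R-F)/N=\delta+o(1)$. The logarithmic derivatives of $\rho$ and $\varphi$ with respect to $K$ lie in $[0,1]$. Hence
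$$ay=\rho\,[1+O(\theta)],\qquad by'=\varphi\,[1+O(\theta)]. \tag{13}$$

In the annealed law, $x$ given $\sigma$ is Gaussian with covariance $(I+\beta G_0)^{-1}$. Thus $2(1+\beta)H_0$ is a $\chi^2$ variable with $R$ degrees of freedom. Outside an event of annealed probability at most $CNe^{-\theta^2yN/C}$, we conclude that
$$R=N\rho\,[1+O(\theta)],\qquad H_0=\tfrac12NT\rho\,[1+O(\theta)]. \tag{14}$$

**Removing the annealed average.** We show that quenching costs only $O(y^2N)$ in $\ln Z$. The idea is that the few stressed springs draw their mismatches from a large reservoir of unstressed ones.

Removing an edge of $D$ gives $\nu(|D|)\le3NqW_{n-1}/W_n=3Ny$. So the family of sets with $|D|\le6Ny$ has $\nu$-probability at least $1/2$. For $\sigma$ in this family, define $P_\sigma$ as follows.

On $D$, let $X$ be Gaussian with covariance $(I+\beta G_0)^{-1}$. Since
$$I\succeq(I+\beta G_0)^{-1}\succeq I-G_0\succeq SS^t/12,$$
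each $X_e$ has variance in $[1/6,1]$. Its density $\gamma_e$ is therefore at most $\sqrt6\,\gamma$.

Off $D$, take the $X_e$ independent of each other and of the Gaussian part, with the even density
$$\tilde\gamma=\frac{n\gamma-\sum_{e\in D}\gamma_e}{n-|D|},\qquad\Big|\frac{\tilde\gamma}\gamma-1\Big|\le\frac{2|D|}{n-|D|}\le1 .$$

Condition 1 of Lemma 1 holds by construction. Condition 2 follows from independence and the Gaussian Poincaré inequality. In condition 3, the Gaussian part contributes exactly $\frac12\ln\det(I+\beta G_0)=-R\ln q$. The other coordinates carry no energy. Bounding KL by the $\chi^2$ divergence, they contribute at most $4|D|^2/(n-|D|)\le Cy^2N$. Lemma 1 gives, w.h.p.,
$$Z\ge W_n\,e^{-Cy^2N-o(N)}. \tag{15}$$

By Markov's inequality, the configurations violating Eq. (14) contribute at most $CN^2W_ne^{-\theta^2yN/C}$ to $Z$, w.h.p. Since $\theta^2\gg C_0\eta\ge y$, their Gibbs probability is exponentially small. As $R\le3N$ and $H_0\le|\epsilon|^2/2$, they do not affect the averages. This proves Eq. (4) for $\alpha=0$.

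For $\delta\le0$, the statement on $F$ follows from $R-F=\delta N+O(1)$ and $\rho\le\varphi$. For $0<\delta\le T^{1/5}$, repeat the last argument with the second bound in Eq. (11). It applies because $\eta\le2T^{1/5}$, so
$$\frac{y^2}{\theta^2y'}=\frac{y^3}{\theta^2q}\le\frac{C_0^3\,\eta^{8/3}}{C_1^2\,q}\ll1 .$$

### C. General case

**End of the proof of Theorem 1.** Appendix C shows that $\operatorname{tr}(G_\alpha-G_0)\le\tau(\alpha)N$ for all $\sigma$ and large $N$, where $\tau(\alpha)\to0$ as $\alpha\to0$. Choose $\alpha_0(T)$ so that $\tau\le T^{3/2}$ for $\alpha\le\alpha_0(T)$.

The law $P_\sigma$ above is centered, with covariance at most $2I$. The weak springs therefore add at most $\beta\tau N\le\sqrt T\,N$ to $U_\sigma$, and to the loss in Eq. (15). For large $C_1$ this is negligible, because $\theta^2y$ and $\theta^2y'$ are both at least $C_1^2q/C_0$.

The upper bounds on atypical configurations persist, since $H_\alpha\ge H_0$. Finally, configurations with $H_\alpha-H_0>\theta TyN$ contribute at most $NW_ne^{-\theta yN}$ w.h.p., which is also negligible. ∎

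**Proof of Theorem 3.** Let $\Phi(\beta)=-n^{-1}\ln[Z/\binom{3N}n]$. It suffices to prove that, w.h.p. at each temperature,
$$|\Phi-\psi|\le C. \tag{16}$$
Indeed, $\Phi$ is concave and increasing, so Eq. (16) gives $0\le\beta\Phi'\le2[\Phi(\beta)-\Phi(\beta/2)]\le C$. The entropy per spring is $\beta\Phi'-\Phi$ plus a constant, and Eq. (7) follows.

For $T>1/2$, Eq. (16) follows from $0\le\Phi\le\beta|\epsilon|^2/2n$. Assume $T\le1/2$, and put $R_0=\max(n-r,0)=nr_0+O(1)$.

*Lower bound on $\Phi$.* Let $g_1\le g_2\le\cdots$ be the eigenvalues of $G_\alpha$, and $w_1\le w_2\le\cdots\le4$ those of $S_{\rm w}^tS_{\rm w}/3$. Self-stresses have eigenvalue 1, so the top $R_0$ of the $g_p$ equal 1.

For $p\le n-R_0$, let $V$ be the span of the first $p-1$ eigenvectors of $S_{\rm w}^tS_{\rm w}$, and take $x\perp SV$. If $u_\perp$ is the part of $u$ orthogonal to $V$, then
$$|x|\le|x-Su|+\sqrt{12}\,|u_\perp|,\qquad|S_{\rm w}u|^2/3\ge w_p|u_\perp|^2 .$$
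Cauchy–Schwarz and the min-max principle give $g_p\ge\alpha w_p/(12+\alpha w_p)\ge\alpha w_p/16$. Thus
$$1+\beta g_p\ge(1+\beta\alpha)\,w_p/16 .$$
Appendix A shows that $\sum_{p>4\ell}\ln(w_p/16)\ge-CN$. For $p\le4\ell$ we simply use $g_p\ge0$. So for every $\sigma$,
$$\tfrac12\ln\det(I+\beta G_\alpha)\ge n\psi-CN-o(N).$$
The bound $Z\le N\overline Z$ now gives $\Phi\ge\psi-C$.

*Upper bound on $\Phi$.* Appendix A provides a set $\sigma$ whose $m=n-R_0-O(\ell)$ largest singular values have product at least $e^{-CN}$. We apply Lemma 1 to this one set.

Cut the lattice into blocks of side about $\sqrt\ell$. Give each node $v=(i,j)$ a class $\kappa(v)$, consisting of its block and the value of $i-j$ modulo 3. A strong spring always joins different classes. A weak spring inside a block joins nodes of the same class.

Let $t=\min(1,T/\alpha)$, with $t=1$ if $\alpha=0$, and define
$$u_v=\sqrt{1-t}\;V_{\kappa(v)}+\sqrt t\;\zeta_v,\qquad X=\sqrt{1-T}\,Su+\sqrt T\,\xi .$$
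Here $V_\kappa$ and $\zeta_v$ are independent planar Gaussians of covariance $I/2$, and $\xi$ is an independent standard Gaussian vector.

The two ends of a strong spring move independently, so every $X_e$ has exactly the law $\gamma$. Dependence has range $O(\sqrt\ell)$. Conditions 1 and 2 therefore hold.

Use $\sqrt{1-T}\,u$ as a trial displacement in Eq. (2). The $V_\kappa$ stretch only the $o(N)$ weak springs that cross between blocks. Since $\alpha t\le T$,
$$2\,\mathbb EH_\alpha\le nT+\alpha tN+o(N)\le CTN .$$
The covariance $\Sigma$ of $X$ has trace $n$ and satisfies $\Sigma\succeq TI+\frac t4SS^t$. Consequently
$${\rm KL}=-\tfrac12\ln\det\Sigma\le\frac{n-m}2\ln\frac1T+\frac m2\ln\frac1t+CN\le n\psi+CN+o(N).$$
Lemma 1 and $\binom{3N}n\le8^N$ give $\Phi\le\psi+C$. ∎

## V. Conclusions

The picture of [2,5], in which the specific heat counts the directions that cost energy, survives an exact treatment of the disorder. Near the threshold that count follows the law of mass action, Eq. (3). The network does not simply freeze into its Maxwell count: thermally created pairs round the transition over a width $|\delta z|\sim T^{1/4}$ and leave a specific heat of the same order.

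Equations (11)–(13) also solve the self-organized model on this lattice near the threshold. If each redundant bond has a small Boltzmann weight $q$, Eq. (3) holds with $q$ in place of $\sqrt T$.

Several questions remain open. We have not evaluated $K$, so we do not locate the crossover numerically. The function $\alpha_0(T)$ is not explicit, and we do not claim that Eq. (5) holds at $T_g$ for realistic $\alpha$. For such $\alpha$, Theorem 3 controls averages over $\ln T$ but not the value of $c$ at a single temperature. The scaling of $T_g$ itself is an input.

## Appendix

### A. Blocks and triangular submatrices

We repeatedly use one fact. If no edge is stretched in a chain of nondegenerate triangles sharing sides, the chain moves rigidly to first order. Applied to the lattice lifted to the plane, this leaves only translations, since rotations are not periodic. Hence $r=2N-2$.

*Blocks.* Partition both coordinates into intervals of length between $L$ and $2L$. A node is on the perimeter if it lies in the first or last row or column of its block, and is interior otherwise. Let $\Lambda_k$ contain the edges touching the interior of block $k$, and let $\partial$ contain all remaining edges. Then $|\Lambda_k|\le12L^2$ and $|\partial|\le CN/L$.

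Different $\Lambda_k$ share no node, which gives the first identity in Eq. (9).

The grid $\partial$ contains the strips of triangles between adjacent blocks. These strips cover all perimeter nodes and share triangles where they cross. A zero mode of $\sigma\cup\partial$ is therefore a translation on the perimeter nodes. After subtracting it, the mode splits into independent zero modes supported in the interiors. Those in block $k$ form a space of dimension $F(\sigma\cup\Lambda_k^c)$. This gives the second identity.

*Submatrices.* The product of the $m$ largest singular values of a matrix is at least the modulus of any $m\times m$ minor.

For $S_{\rm w}$, take the nodes with $2\le i\le\ell-1$, each with its springs to $(i-1,j-1)$ and $(i-2,j+1)$. When the nodes are ordered by $i$, the corresponding submatrix is block triangular. Its $2\times2$ diagonal blocks have determinants of modulus at least $1/C$. Its size is $2N-4\ell$, so $\sum_{p>4\ell}\ln(w_p/16)\ge-CN$.

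For $S$, order the nodes with $1\le i,j\le\ell-1$ lexicographically. Attach each to $(i-1,j)$ and $(i,j-1)$, stopping after $m=\min(2\lfloor n/2\rfloor,\,2(\ell-1)^2)$ springs. Place the other $n-m$ springs anywhere. The same argument gives an $m\times m$ minor of modulus at least $e^{-CN}$.

### B. Bounds on $a_N$ and $b_N$

Counting the ways to add or remove one edge, as is done for the entropy in [10], gives
$$Na_N=\mu_0\Big(\sum_{e\notin B}\frac1{|D(B+e)|}\Big),\qquad Nb_N=\mu_0\Big(\sum_{f\in B}\frac1{|D'(B-f)|}\Big).$$
So $a_N\le3$ and $b_N\le2$. For the lower bounds, fix a node $v$.

*Bound on $a_N$.* Let $J$ consist of the six edges at $v$ and five edges of the surrounding hexagon. This set is independent and rigid. If $J\subset B$, the sixth hexagon edge $e$ is vacant and $|D(B+e)|\le12$.

Given any isostatic $B$, delete its edges touching these seven nodes and insert $J$. The result is independent, so it can be completed to an isostatic set using deleted edges. Only a bounded region has changed, so this map is at most $C$-to-one. Thus $\mu_0(J\subset B)\ge1/C$. Summing over $v$, with the same orientation of $J$ each time, gives $a_N\ge1/C$.

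*Bound on $b_N$.* Let $f,g$ be the edges from $v$ in the directions $(1,0)$ and $(0,1)$, and let $J'$ be its other four edges. Let $\Lambda$ be the edge set of the hexagonal patch of radius two around $v$. The annulus around $v$ is a chain of triangles, and $f,g$ attach $v$ to it. So $\Lambda\setminus J'$ has the same span as $\Lambda$.

Given $B$, complete $B\setminus\Lambda$ to an isostatic set using edges of $\Lambda\setminus J'$. This map is again at most $C$-to-one, so $\mu_0(B\cap J'=\emptyset)\ge1/C$. On that event $f,g\in B$, and the floppy mode of $B-f$ moves only $v$. Hence $|D'(B-f)|\le6$. Summing over $v$ gives $b_N\ge1/C$.

### C. Soft modes

Let $\omega^2$ run over the nonzero eigenvalues of $S^tS$. Since $|S_{\rm w}u|^2\le12|u|^2$, we have $G_\alpha\preceq4\alpha(4\alpha+SS^t)^{-1}$ for $\alpha>0$. Therefore
$$\operatorname{tr}(G_\alpha-G_0)\le\sum_\omega\frac{4\alpha}{4\alpha+\omega^2}.$$
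Deleting $\partial$ decreases $S^tS$, lowers its rank by at most $|\partial|$, and makes it block diagonal. By periodicity only finitely many blocks can occur for a given $L$, so their nonzero eigenvalues are at least some $\lambda_L>0$. Hence all but $|\partial|$ of the $\omega^2$ are at least $\lambda_L$. This is the usual block approximation for amenable graphs [16]. It gives
$$\operatorname{tr}(G_\alpha-G_0)\le N\,(C/L+8\alpha/\lambda_L).$$
Taking the minimum over $L$ defines $\tau(\alpha)$, which tends to zero with $\alpha$.

## References

[1] M. Tatsumisago, B. L. Halfpap, J. L. Green, S. M. Lindsay, and C. A. Angell, Phys. Rev. Lett. **64**, 1549 (1990).

[2] L. Yan, G. Düring, and M. Wyart, Proc. Natl. Acad. Sci. U.S.A. **110**, 6307 (2013).

[3] M. Pica Ciamarra, J. C. Dyre, E. Lerner, and M. Wyart, arXiv:2603.05209.

[4] L. Yan and M. Wyart, Phys. Rev. Lett. **113**, 215504 (2014).

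[5] L. Yan and M. Wyart, Phys. Rev. E **92**, 022310 (2015); arXiv:1506.04848.

[6] L. Yan, *Entropy favors heterogeneous structures of networks near the rigidity threshold*, arXiv:1709.03015.

[7] J. Barré, A. R. Bishop, T. Lookman, and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005); O. Rivoire and J. Barré, Phys. Rev. Lett. **97**, 148701 (2006).

[8] J. Barré, Phys. Rev. E **80**, 061108 (2009).

[9] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky, and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[10] M. V. Chubynsky, M.-A. Brière, and N. Mousseau, Phys. Rev. E **74**, 016116 (2006).

[11] P. Brändén and J. Huh, *Lorentzian polynomials*, Ann. of Math. **192**, 821 (2020); *Hodge–Riemann relations for Potts model partition functions*, arXiv:1811.01696.

[12] N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, *Log-concave polynomials II*, Proc. STOC (2019).

[13] M. Cryan, H. Guo, and G. Mousa, *Modified log-Sobolev inequalities for strongly log-concave distributions*, Ann. Probab. **49**, 506 (2021); arXiv:1903.06081.

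[14] L. Levine and Y. Peres, arXiv:1106.2226; A. Kassel and D. B. Wilson, arXiv:1402.4169.

[15] F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[16] G. Elek, J. Funct. Anal. **239**, 345 (2006).
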